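\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\Sph{\mathbb{S}^{d-1}}
\newcommand\B{\mathfrak{B}}
\newcommand\Fo{\mathcal{F}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title[Sharp quantitative uncertainty principles]{Sharp quantitative uncertainty principles for Gaussian decay in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge2$ and $0<\lambda<1/2$. We prove that if $f$ and $\widehat f$ are bounded on $\R^d$ by $e^{-(\frac12-\lambda)|x|^2}$, then the Hermite projections of $f$ satisfy
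\[ \|P_nf\|_{L^2}\lesssim n^{\frac{d-1}{4}}\Big(\frac{\lambda}{1-\lambda}\Big)^{\frac n4}, \]
and that neither factor can be improved. This answers a question of Garg and Thangavelu. The method also proves Vemuri's conjecture on the harmonic oscillator in all dimensions. We further find the exact exponential rate of the Hermite coefficients under coordinate-wise decay, and we extend the weighted theorem of Neyt, Toft, and Vindas to a larger class of weights, with the best constant for regular ones.
\end{abstract}

\maketitle

\section{Introduction}

Uncertainty principles limit the joint decay of a function $f\in L^2(\R^d)$ and of its Fourier transform
\[ \widehat f(\xi)=(2\pi)^{-\frac d2}\int_{\R^d}f(x)e^{-ix\cdot\xi}\,dx . \]
By Hardy's theorem \cite{Hardy}, the bounds
\begin{equation}\label{eq:uniform}
|f(x)|+|\widehat f(x)|\lesssim e^{-(\frac12-\lambda)|x|^2}
\end{equation}
with $\lambda=0$ force $f$ to be a multiple of $e^{-|x|^2/2}$. Bonami, Demange, and Jaming \cite{BDJ} showed that the same is true of the coordinate-wise bounds
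\begin{equation}\label{eq:coord}
|f(x)|+|\widehat f(x)|\lesssim e^{-(\frac12-\lambda)x_j^2},\qquad 1\le j\le d .
\end{equation}

For $\lambda>0$ this rigidity survives as decay of the coefficients $H(f,\alpha)=(f,h_\alpha)_{L^2}$ with respect to the orthonormal Hermite functions $h_\alpha$, $\alpha\in\N^d$, in the form
\begin{equation}\label{eq:geometric}
|H(f,\alpha)|\lesssim h^{|\alpha|}.
\end{equation}
Finer scales are described by weight functions, that is, unbounded non-decreasing functions $[0,\infty)\to[0,\infty)$. Given weight functions $\omega$ and $\chi$, one compares
\begin{equation}\label{eq:weighted}
|f(x)|+|\widehat f(x)|\lesssim e^{-\frac12|x|^2+\lambda\omega(|x|)}
\end{equation}
with
\begin{equation}\label{eq:weightedH}
|H(f,\alpha)|\lesssim\sqrt{\alpha!}\,e^{-\frac1r\varphi_\chi^*(r|\alpha|)},\qquad\text{where }\ \varphi_\chi^*(v)=\sup_{u\ge0}\,[uv-\chi(e^u)].
\end{equation}
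The relevant conditions on $\omega$, labelled as in \cite{NTV}, are:
\begin{itemize}
\item[$(\beta_2)$] $\int_1^\infty\omega(s)s^{-3}\,ds<\infty$;
\item[$(\beta_2^*)$] $t^2\int_t^\infty\omega(s)s^{-3}\,ds=O(\omega(t))$ as $t\to\infty$;
\item[$(\delta)$] $u\mapsto\omega(e^u)$ is convex.
\end{itemize}
Building on their one-dimensional work \cite{NTV1}, Neyt, Toft, and Vindas proved the following.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{NTV}}]\label{t:NTV}
Let $f\in L^2(\R^d)$.
\begin{itemize}
\item[$(i)$] Each of \eqref{eq:uniform} and \eqref{eq:coord}, required for all $\lambda>0$, is equivalent to \eqref{eq:geometric} for all $h>0$.
\item[$(ii)$] Let $\chi=\omega$ satisfy $(\beta_2^*)$ and $(\delta)$. Then \eqref{eq:weighted} holds for some (all) $\lambda>0$ if and only if \eqref{eq:weightedH} holds for some (all) $r>0$.
\end{itemize}
\end{theorem}

The difficult implications are those from decay to coefficients, and the purpose of this paper is to put them in sharp form. In \cite{NTV} the results are stated for a positive definite matrix $A$ and the $A$-skewed Hermite functions. The skewed coefficients of $f$ are the ordinary ones of $(\det A)^{-1/4}f(A^{-1/2}\,\cdot)$, so everything below transfers to that setting by a change of variables.

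We begin with \eqref{eq:uniform}. For $0<\lambda<1/2$, put
\[ \kappa=\kappa(\lambda)=\sqrt{\frac{\lambda}{1-\lambda}}\in(0,1). \]
Let $E_\lambda$ be the Banach space of all $f$ satisfying \eqref{eq:uniform}, the norm $\|f\|_\lambda$ being the best constant there, and let $P_nf=\sum_{|\alpha|=n}H(f,\alpha)h_\alpha$. For $d=1$, Vemuri \cite{V} found the sharp bound $|H(f,n)|\lesssim n^{-1/4}\kappa^{n/2}$. Garg and Thangavelu \cite{GT} obtained its natural analogue
\begin{equation}\label{eq:GT}
\|P_nf\|_{L^2}\lesssim n^{\frac{d-2}4}\kappa^{\frac n2}
\end{equation}
when $f\in E_\lambda$ is $O(d)$-finite, or when all partial Fourier transforms of $f$ decay as well. They expected \eqref{eq:GT} to hold on all of $E_\lambda$. As far as we know, the bounds available for general $f\in E_\lambda$ all lose an exponential factor. They give \eqref{eq:geometric} for $h>(\frac{1+2\lambda}{3-2\lambda})^{1/4}$ \cite{GT}, for $h>\kappa^{1/(2d)}$ \cite{GT2}, for $h>d(2\lambda)^{1/4}$ \cite[Proposition 3.1]{NTV}, and, by recent work of Achar, Chaurasia, and Manna \cite{ACM}, for $h>d\sqrt\kappa$. Our first result determines the exact order.

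\begin{theorem}\label{t:uniform}
Let $d\ge2$ and $0<\lambda<1/2$. Then, with constants depending only on $d$ and $\lambda$,
\[ \sup_{\|f\|_\lambda\le1}\|P_nf\|_{L^2}\asymp n^{\frac{d-1}4}\kappa^{\frac n2},\qquad n\ge1. \]
\end{theorem}

Thus \eqref{eq:uniform} implies \eqref{eq:geometric} for every $h>\sqrt\kappa$ and for no $h<\sqrt\kappa$, whatever the dimension. The exponential rate expected in \cite{GT} is correct, but the power of $n$ is not: by the uniform boundedness principle, \eqref{eq:GT} fails for some $f\in E_\lambda$ whenever $d\ge2$.

The same method settles a conjecture of Vemuri \cite{V} in every dimension.

\begin{theorem}\label{t:oscillator}
Let $d\ge1$, $0<\lambda<1/2$, and write $1-2\lambda=\tanh2\gamma$. For $f\in E_\lambda$,
\[ \big|e^{it(-\Delta+|x|^2)}f(x)\big|\lesssim\|f\|_\lambda\,e^{-\frac12\tanh(\gamma)|x|^2},\qquad x\in\R^d,\ t\in\R. \]
\end{theorem}

Kulikov, Oliveira, and Ramos \cite{KOR} proved this decay outside an arithmetic progression of times, and Radchenko and Ramos \cite{RR} proved it at all times for $d=1$. For $d\ge2$ the exceptional times are still excluded, or covered with a loss, in \cite{ACM,Ch}. See also \cite{CGM} for Hardy's principle for the oscillator semigroup.

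For \eqref{eq:coord}, the range obtained in \cite[Proposition 4.1]{NTV} is $h>(2\lambda)^{1/(4d)}$. The true threshold is given by a harmonic measure. Let $\D$ be the open unit disc, and let $\Omega_\lambda\supset\overline\D$ be the union of the two open discs in $\C$ with diameters $[-1,\kappa^{-2}]$ and $[-\kappa^{-2},1]$. Let $g_\lambda\in C(\overline\Omega_\lambda)$ be $0$ on $\overline\D$, $1$ on $\partial\Omega_\lambda$, and harmonic in between. Set
\[ \rho_d(\lambda)=\min\{|w| : g_\lambda(w)=1/d\}. \]

\begin{theorem}\label{t:coord}
Let $d\ge2$ and $0<\lambda<1/2$. Then \eqref{eq:coord} implies \eqref{eq:geometric} for every $h>\rho_d(\lambda)^{-1/2}$ and for no $h<\rho_d(\lambda)^{-1/2}$. Moreover,
\[ \rho_d(\lambda)^{-\frac12}<\kappa^{\frac1{2d}}<(2\lambda)^{\frac1{4d}} . \]
\end{theorem}

Finally, we replace $(\beta_2^*)$ in Theorem \ref{t:NTV}$(ii)$ by $(\beta_2)$. The coefficients are then governed by the weight function
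\[ \omega^\sharp(t)=\frac2\pi\int_0^{\pi/2}\omega\Big(\frac{t}{\sqrt{\sin\theta}}\Big)\,d\theta . \]

\begin{theorem}\label{t:weighted}
Let $d\ge2$ and $\lambda,r>0$. Let $\omega$ be a weight function satisfying $(\beta_2)$ and $(\delta)$, let $\chi$ be any weight function, and put
\[ \mathfrak C(s)=\limsup_{t\to\infty}\frac{\omega^\sharp(st)}{\chi(t)}\in[0,\infty]. \]
\begin{itemize}
\item[$(i)$] If $r\lambda\,\mathfrak C(\sqrt d)<1$, then \eqref{eq:weighted} implies \eqref{eq:weightedH}. When $\omega(\sqrt t)$ is concave for large $t$, it suffices that $r\lambda\,\mathfrak C(\sqrt{d/2})<1$.
\item[$(ii)$] Suppose that
\begin{equation}\label{eq:mild}
\log t=o(\omega(t))\qquad\text{and}\qquad\omega^\sharp(t)=o\big(t\sqrt{\omega(t)}\big).
\end{equation}
If $r\lambda\,\mathfrak C(\sqrt{d/2})>1$, then \eqref{eq:weighted} does not imply \eqref{eq:weightedH}.
\end{itemize}
\end{theorem}

By Lemma \ref{l:sharp} below, $\mathfrak C$ is always finite for $\chi=\omega^\sharp$, while for $\chi=\omega$ it is finite exactly under $(\beta_2^*)$. Hence, among weights satisfying $(\delta)$ and \eqref{eq:mild}, the hypothesis $(\beta_2^*)$ is necessary in Theorem \ref{t:NTV}$(ii)$. The second condition in \eqref{eq:mild} is weaker than $(\beta_2^*)$.

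\begin{example}
$(i)$ For $\chi=\omega=t^b$, $0<b<2$, the best constant is
\[ \mathfrak C\big(\sqrt{d/2}\big)=\Big(\frac d2\Big)^{\frac b2}\frac{\Gamma(\frac12-\frac b4)}{\sqrt\pi\,\Gamma(1-\frac b4)} . \]
The constant in \cite[Proposition 3.2]{NTV} is $d^b2^{-b/2}\max\{1,2^{b-1}\}\sec(\pi b/4)$.

$(ii)$ A weight equal to $t^2(\log t)^{-b}$ for large $t$, with $b>1$, violates $(\beta_2^*)$. Theorem \ref{t:weighted} applies to it with $\omega^\sharp(t)\sim\frac{4}{\pi(b-1)}t^2(\log t)^{1-b}$, and gives the best constant when $b>2$.
\end{example}

We do not decide the borderline values of $h$ and $r$ in Theorems \ref{t:coord} and \ref{t:weighted}.

We now comment on the proofs. Following Vemuri, we apply the Phragm\'en--Lindel\"of principle to the Bargmann transform multiplied by a Gaussian. In \cite{GT,NTV,ACM} this is done on the lines $\C u$, $u\in\R^d$. These fill only a thin part of $\C^d$, and leaving them costs an exponential factor. We use instead a family of complex hyperbolas that passes through every point. Its simplest consequence is the next statement, which for $d=1$ is contained in \cite{V}.

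\begin{proposition}\label{p:PL}
Let $0<\kappa<1$ and let $F$ be entire on $\C^d$. If the functions
\[ F_1(x+iy)=|F(x+iy)|e^{-\frac12(\kappa^2|x|^2+|y|^2)},\qquad F_2(x+iy)=|F(x+iy)|e^{-\frac12(|x|^2+\kappa^2|y|^2)} \]
are bounded by $M$, then $|F(z)|\le Me^{\frac\kappa2|z|^2}$ on $\C^d$.
\end{proposition}

The lower bounds in Theorems \ref{t:uniform} and \ref{t:weighted} come from spherical harmonics of high degree, which have no counterpart for $d=1$. For Theorem \ref{t:coord} we test $f$ against complex Gaussians, an idea going back to Hardy, and apply the cross theorem for separately holomorphic functions.

Section \ref{sec:PL} contains the function theory. Theorems \ref{t:uniform}, \ref{t:oscillator}, and \ref{t:weighted} are proved in Section \ref{sec:uniform}, and Theorem \ref{t:coord} in Section \ref{sec:coord}.

\section{Weight functions and the Phragm\'en--Lindel\"of principle}\label{sec:PL}

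For $z,w\in\C^d$ we write $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$. An entire function $F$ is of \emph{minimal type} if $|F(z)|\lesssim_\varepsilon e^{\varepsilon|z|^2}$ for all $\varepsilon>0$. The Fock space $\Fo$ consists of the entire functions in $L^2(\C^d,\pi^{-d}e^{-|z|^2}dz)$. In it, $\partial_j$ is adjoint to multiplication by $z_j$. We put $\Delta=\sum\partial_j^2$ and $\Lambda=\Delta+z^2$.

\subsection{The weight function $\omega^\sharp$}

\begin{lemma}\label{l:sharp}
Let $\omega$ satisfy $(\beta_2)$. Then $\omega\le\omega^\sharp$ and
\[ \omega^\sharp(t)\asymp t^2\int_t^\infty\frac{\omega(s)}{s^3}\,ds,\qquad t>0 . \]
In particular, $\omega^\sharp(t)=o(t^2)$ and $\omega^\sharp(2t)\le C\omega^\sharp(t)$. If $(\delta)$ also holds, then $\omega^\sharp(Kt)\le(1+C\log K)\,\omega^\sharp(t)$ for $1\le K\le2$ and $t\ge1$.
\end{lemma}

\begin{proof}
Clearly $\omega\le\omega^\sharp$. A substitution gives
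\[ \omega^\sharp(t)=\frac4\pi\int_1^\infty\frac{\omega(ts)}{s\sqrt{s^4-1}}\,ds . \]
The kernel is at least $s^{-3}$, and is comparable to $s^{-3}$ for $s\ge2$. The range $s\le2$ contributes $\lesssim\omega(2t)\lesssim\int_2^\infty\omega(ts)s^{-3}ds$. Under $(\delta)$, the function $\omega^\sharp(e^u)$ is convex, and the last claim follows by interpolating between $t$ and $2t$.
\end{proof}

\subsection{The Phragm\'en--Lindel\"of principle on hyperbolas}

Each $z\in\C^d$ is uniquely $z=e^{i\pi/4}p+e^{-i\pi/4}q$ with $p,q\in\R^d$. Then $|z|^2=|p|^2+|q|^2$ and $\im z^2=|p|^2-|q|^2$. Define
\[ \zeta_z(t)=e^{t+i\pi/4}p+e^{-t-i\pi/4}q,\qquad t\in\C . \]
We have $\zeta_z(0)=z$, $\zeta_z'(0)=i\overline z$, and, for real $\tau$ and $\phi$,
\begin{equation}\label{eq:hyperbola}
\zeta_z\big(\tau+i(\phi-\tfrac\pi4)\big)=\cos\phi\,(e^\tau p+e^{-\tau}q)+i\sin\phi\,(e^\tau p-e^{-\tau}q).
\end{equation}

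\begin{proof}[Proof of Proposition \ref{p:PL}]
Let $\phi=\arctan\kappa$ and $\vartheta=\frac\pi4-\phi\in(0,\frac\pi4)$. Consider the entire function
\[ U_z(t)=F(\zeta_z(t))\exp\Big[-\frac\kappa2\big(e^{2t}|p|^2+e^{-2t}|q|^2\big)\Big]. \]
If $x+iy=\zeta_z(\tau-i\vartheta)$, then \eqref{eq:hyperbola} and the parallelogram law give
\[ \kappa^2|x|^2+|y|^2=2\sin^2\phi\,\big(e^{2\tau}|p|^2+e^{-2\tau}|q|^2\big). \]
At $\zeta_z(\tau+i\vartheta)$ the same formula holds for $|x|^2+\kappa^2|y|^2$. Since $2\sin^2\phi=\kappa\cos2\vartheta$,
\begin{equation}\label{eq:boundary}
|U_z(\tau-i\vartheta)|=F_1(\zeta_z(\tau-i\vartheta)),\qquad|U_z(\tau+i\vartheta)|=F_2(\zeta_z(\tau+i\vartheta)).
\end{equation}
The strip $|\im t|\le\vartheta$ has width less than $\pi/2$, and $\log|U_z(t)|\le C_ze^{2|\re t|}$ there. The Phragm\'en--Lindel\"of principle yields $|U_z|\le M$ on the strip. Now take $t=0$.
\end{proof}

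The map $(p,q)\mapsto(e^\tau p,e^{-\tau}q)$ preserves volume. This gives an $L^2$ version, which also controls $\Lambda$.

\begin{proposition}\label{p:PL2}
In Proposition \ref{p:PL}, assume in addition that $|F(z)|\lesssim e^{\kappa_0|z|^2/2}$ for some $\kappa_0<\kappa$. Then $G(z)=F(z/\sqrt\kappa)$ satisfies
\[ \|G\|_\Fo+\|\Lambda G\|_\Fo\le C\big(\|F_1\|_{L^2(\C^d)}+\|F_2\|_{L^2(\C^d)}\big), \]
where $C$ depends only on $d$ and $\kappa$, and is locally bounded in $\kappa\in(0,1)$.
\end{proposition}

\begin{proof}
Since $U_z$ is bounded on the strip, Cauchy's formula for $U_z(t)e^{-t^2}$ gives
\[ |U_z(0)|+|U_z'(0)|\le C\sum_\pm\int_\R|U_z(\tau\pm i\vartheta)|e^{-\tau^2}d\tau . \]
By \eqref{eq:hyperbola}, the real-linear maps $z\mapsto\zeta_z(\tau\pm i\vartheta)$ have Jacobian $(\sin2\phi)^d$ in absolute value, for all $\tau$. By \eqref{eq:boundary} and Minkowski's inequality, the $L^2(dz)$ norms of $U_z(0)$ and $U_z'(0)$ are therefore at most $C(\|F_1\|_{L^2}+\|F_2\|_{L^2})$. With $w=\sqrt\kappa z$,
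\[ U_z(0)=G(w)e^{-\frac12|w|^2},\qquad U_z'(0)=i\Big[\overline w\cdot\nabla G(w)+\tfrac12(w^2-\overline w^{\,2})G(w)\Big]e^{-\frac12|w|^2}. \]
By the extra assumption, all polynomial multiples of $G$ and of its derivatives lie in $\Fo$. The orthogonal projection onto $\Fo$ turns each factor $\overline w_j$ into $\partial_j$. It thus maps the bracket to $\Delta G+\frac12w^2G-\frac12\Delta G=\frac12\Lambda G$, and it has norm one.
\end{proof}

For weights we use the full strip $|\im t|\le\pi/4$.

\begin{proposition}\label{p:PLweight}
Let $\omega$ satisfy $(\beta_2)$. Let $F$ be of minimal type, with $\log|F(z)|\le\omega(|z|)$ on $\R^d\cup i\R^d$. Then $\log|F(z)|\le\omega^\sharp(\sqrt2|z|)$ on $\C^d$. If $\omega(\sqrt t)$ is concave, then $\log|F(z)|\le\omega^\sharp(|z|)$.
\end{proposition}

\begin{proof}
Consider the subharmonic function $\log|F(\zeta_z(t))|$ on the rectangle $|\re t|<T$, $|\im t|<\pi/4$. On the vertical sides it is at most $o(e^{2T})$, and their harmonic measure at $0$ is $O(e^{-2T})$. The horizontal sides are mapped into $\R^d$ and $i\R^d$. On them, harmonic measure is dominated by that of the strip, which is $d\tau/(\pi\cosh2\tau)$ on each line. Letting $T\to\infty$,
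\[ \log|F(z)|\le\frac1\pi\int_\R\sum_\pm\omega\big(|e^\tau p\pm e^{-\tau}q|\big)\frac{d\tau}{\cosh2\tau}. \]
The substitution $\sin\theta=1/\cosh2\tau$ shows that
\[ \omega^\sharp(t)=\frac2\pi\int_\R\omega\big(t\sqrt{\cosh2\tau}\big)\frac{d\tau}{\cosh2\tau}. \]
The first claim follows from $|e^\tau p\pm e^{-\tau}q|^2\le2|z|^2\cosh2\tau$. The second follows from Jensen's inequality, because the four numbers $|e^{\tau}p\pm e^{-\tau}q|^2$, $|e^{-\tau}p\pm e^{\tau}q|^2$ have mean $|z|^2\cosh2\tau$.
\end{proof}

\subsection{Extremal entire functions}

The bound $\omega^\sharp(|z|)$ is essentially attained on the cone $z^2=0$. In the construction we write $\omega$ as a superposition of Green functions, in the spirit of Buyarov and Rakhmanov \cite{BR}.

\begin{proposition}\label{p:extremal}
Let $d\ge2$ and let $\omega$ satisfy $(\beta_2)$ and $(\delta)$. There is $C>0$ such that, for every $z_0\in\C^d$ with $z_0^2=0$ and $|z_0|\ge1$, some $F$ of minimal type satisfies
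\[ F(z_0)=e^{\omega^\sharp(|z_0|)}\qquad\text{and}\qquad|F(z)|\le C(1+|z|)^{13}e^{\omega(|z|)},\quad z\in\R^d\cup i\R^d . \]
\end{proposition}

\begin{proof}
For $w\in\C$ let $S(w)=\log|\frac12(1+\sqrt{1-w^2})|$, where $\re\sqrt{\,\cdot\,}\ge0$. Then $e^{S(w)}$ is the largest modulus of a root of $X^2-X+w^2/4$. Hence $S$ is continuous, subharmonic on $\C$, and harmonic on $\D$, and $S(w)\ge\log(|w|/2)$, with equality for real $|w|\ge1$. Also $|S(w)|\lesssim\log(1+|w|^2)$. We claim that
\begin{equation}\label{eq:mean}
\frac2\pi\int_0^{\pi/2}S\Big(\frac t{\sin\theta}\Big)d\theta=\log_+t,\qquad t>0.
\end{equation}
The mean of $\log(t/(2\sin\theta))$ is $\log t$, which settles $t\ge1$. If $t<\sin\theta$, then
\[ S\Big(\frac t{\sin\theta}\Big)-\log\frac t{2\sin\theta}=\operatorname{arcosh}\frac{\sin\theta}t=\int_t^{\sin\theta}\frac{\sin\theta}{\sqrt{\sin^2\theta-s^2}}\,\frac{ds}s . \]
Since $\int_{\arcsin s}^{\pi/2}\sin\theta\,(\sin^2\theta-s^2)^{-1/2}d\theta=\pi/2$, this difference contributes $\log(1/t)$ for $t<1$. So \eqref{eq:mean} holds.

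Replacing $\omega$ by $(\omega-\omega(1))_+$ changes $\omega$ and $\omega^\sharp$ by bounded functions. By $(\delta)$ we may thus assume that $\omega(t)=\int\log_+(t/s)\,dm(s)$ for a positive measure $m$ on $[1,\infty)$. Let $\mu$ be the image of $dm(s)\otimes\frac2\pi d\theta$ under $\rho=s\sqrt{\sin\theta}$, and let $N(\rho)=\mu((0,\rho])$. Then
\[ \omega^\sharp(t)=\int\log_+\frac t\rho\,d\mu(\rho),\qquad\omega(t)=\frac12\int S\Big(\frac{t^2}{\rho^2}\Big)d\mu(\rho). \]
The first formula is immediate. It gives $N(\rho)\le\omega^\sharp(e\rho)$, which is $O(\rho^2)$ on $(0,\infty)$ and $o(\rho^2)$ at infinity. The second integral therefore converges absolutely, and its value follows from \eqref{eq:mean}.

Put $R=|z_0|$ and
\[ v(w)=\frac12\int_{\rho>R}S\Big(\frac w{\rho^2}\Big)d\mu(\rho). \]
This function is subharmonic on $\C$ and harmonic on $\D$, with $v(0)=0$ and $v(w)=o(|w|)$ at infinity. Using $S(w)\ge\log(|w|/2)$ on the range $\rho\le R$, we get
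\begin{equation}\label{eq:v}
v(\pm t^2)\le\omega(t)-\omega^\sharp(R)-N(R)\log\frac t{\sqrt2R},\qquad t>0 .
\end{equation}
As a function of $w^2$, $S$ is uniformly $\frac12$-H\"older on $\C$, and Lipschitz for $|w|\le\frac12$. Let $|w'-w|\le(1+|w|)^{-3}$. Using the first property when $\rho^2\le2(1+|w|)$ and the second otherwise, we find $|S(w'/\rho^2)-S(w/\rho^2)|\lesssim\rho^{-4}$. Hence $|v(w')-v(w)|\le C$, with $C$ independent of $R$.

Write $v=\re V$ on $\D$, with $V$ holomorphic and $V(0)=0$, and fix $\psi\in C_c^\infty(\D)$ equal to $1$ near $0$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, the equation $\overline\partial u=w^{-1}e^V\overline\partial\psi$ has a solution with
\[ \int_\C|u|^2e^{-2v}(1+|w|^2)^{-2}\le\int_\C|\overline\partial u|^2e^{-2v}=\int_\C|w^{-1}\overline\partial\psi|^2 . \]
Then $G=\psi e^V-wu$ is entire, $G(0)=1$, and $\int|G|^2e^{-2v}(1+|w|^2)^{-3}\le C$. The mean value inequality on discs of radius $(1+|w|)^{-3}$ gives $|G(w)|\le C(1+|w|)^6e^{v(w)}$. Set
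\[ F(z)=e^{\omega^\sharp(R)}\Big(\frac{z\cdot\overline{z_0}}{R^2}\Big)^{\lceil N(R)\rceil}G(z^2). \]
This function has minimal type and the required value at $z_0$. The vectors $\re z_0$ and $\im z_0$ are orthogonal and of length $R/\sqrt2$. Thus $|z\cdot\overline{z_0}|\le R|z|/\sqrt2$ on $\R^d\cup i\R^d$, where also $z^2=\pm|z|^2$. The bound for $F$ now follows from \eqref{eq:v}.
\end{proof}

\section{Sharp uncertainty principles for uniform time-frequency decay}\label{sec:uniform}

Theorem \ref{t:uniform} splits into the following two statements. In both, $d\ge2$, $0<\lambda<1/2$, and the constants depend only on $d$ and $\lambda$.

\begin{proposition}\label{p:upper}
For $f\in E_\lambda$ and large $n$, we have $\|P_nf\|_{L^2}\lesssim n^{\frac{d-1}4}\kappa^{\frac n2}\|f\|_\lambda$.
\end{proposition}

\begin{proposition}\label{p:lower}
For every large $n$ there is $f\in E_\lambda$ with $\|f\|_\lambda\lesssim1$ and $\|P_nf\|_{L^2}\gtrsim n^{\frac{d-1}4}\kappa^{\frac n2}$.
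\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
The propositions cover all large $n$. For the others, the supremum is positive and finite, because $E_\lambda$ contains every $h_\alpha$ and embeds continuously in $L^2$.
\end{proof}

In the rest of this section we prove these propositions and Theorems \ref{t:oscillator} and \ref{t:weighted}.

\subsection{The Bargmann transform}

We recall from \cite{Ba} that $\B f(z)=\sum_\alpha H(f,\alpha)z^\alpha/\sqrt{\alpha!}$ defines a unitary map $L^2(\R^d)\to\Fo$, and that $\B\widehat f(z)=\B f(-iz)$. It carries $x_j$ to $(z_j+\partial_j)/\sqrt2$ and $-i\partial/\partial x_j$ to $i(z_j-\partial_j)/\sqrt2$. Its integral representation reads
\begin{equation}\label{eq:B}
\B f(\sqrt2(x+iy))=\pi^{-\frac d4}e^{|y|^2}\int_{\R^d}f(s)e^{\frac12|s|^2-|s-x|^2}e^{2iy\cdot(s-x)}\,ds .
\end{equation}
By Fourier inversion, for any $x\in\R^d$,
\begin{equation}\label{eq:inversion}
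|f(s)|\le\pi^{-\frac{3d}4}e^{-\frac12|s|^2+|s-x|^2}\int_{\R^d}|\B f(\sqrt2(x+iy))|e^{-|y|^2}dy .
\end{equation}
Let $Y$ be a homogeneous harmonic polynomial of degree $k$ and let $\re\tau>0$. The mean value property and analytic continuation give
\begin{equation}\label{eq:Gauss}
\B\big[Ye^{-\frac\tau2|\cdot|^2}\big](z)=\pi^{\frac d4}2^{-\frac k2}\Big(\frac2{1+\tau}\Big)^{k+\frac d2}Y(z)\exp\Big(\frac{1-\tau}{1+\tau}\,\frac{z^2}2\Big).
\end{equation}

\begin{lemma}\label{l:toFock}
Let $d\ge1$, $f\in E_\lambda$, and $F=\B f$. Define $F_1,F_2$ as in Proposition \ref{p:PL}, with $\kappa=\kappa(\lambda)$. Then $F_1,F_2\le C_d\|f\|_\lambda$ and
\[ \|F_1\|_{L^2}^2+\|F_2\|_{L^2}^2\le C_d\int_{\R^d}\big(|f(s)|^2+|\widehat f(s)|^2\big)e^{(1-2\lambda)|s|^2}ds . \]
Moreover,
\begin{equation}\label{eq:FockBound}
|\B f(z)|\le C_d\|f\|_\lambda\,e^{\frac\kappa2|z|^2},\qquad z\in\C^d.
\end{equation}
\end{lemma}

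\begin{proof}
By \eqref{eq:B} and $\kappa^2=\lambda/(1-\lambda)$,
\[ F_1(\sqrt2(x+iy))\le\|f\|_\lambda\,e^{-\kappa^2|x|^2}\int e^{\lambda|s|^2-|s-x|^2}ds\le C_d\|f\|_\lambda . \]
Plancherel's theorem in $y$ gives
\[ \|F_1\|_{L^2}^2=C_d\iint|f(s)|^2e^{|s|^2-2|s-x|^2-2\kappa^2|x|^2}dx\,ds\le C_d'\int|f(s)|^2e^{(1-2\lambda)|s|^2}ds, \]
because $\kappa^2/(1+\kappa^2)=\lambda$. The same computations for $\widehat f$ treat $F_2$. Proposition \ref{p:PL} then yields \eqref{eq:FockBound}.
\end{proof}

\subsection{Proofs of Theorem \ref{t:oscillator} and Proposition \ref{p:upper}}

\begin{proof}[Proof of Theorem \ref{t:oscillator}]
The Bargmann transform of $u=e^{it(-\Delta+|x|^2)}f$ is $e^{idt}\B f(e^{2it}z)$, so it also obeys \eqref{eq:FockBound}. As $\kappa<1$, \eqref{eq:inversion} gives
\[ |u(s)|\lesssim\|f\|_\lambda\,e^{-\frac12|s|^2+|s-x|^2+\kappa|x|^2}. \]
For $x=s/(1+\kappa)$ the exponent is $-\frac12\frac{1-\kappa}{1+\kappa}|s|^2$. It remains to note that $\kappa=e^{-2\gamma}$.
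\end{proof}

The bound \eqref{eq:FockBound} already gives the exponential rate in Theorem \ref{t:uniform}. For the power of $n$ we need the action of $\Lambda$. Given a homogeneous harmonic polynomial $Y\neq0$ of degree $k$, let $e_m$ be $(z^2)^mY$, normalized in $\Fo$. We have
\[ \Delta\big((z^2)^{m+1}Y\big)=b_m^2(z^2)^mY,\qquad b_m=2\sqrt{(m+1)(m+k+d/2)} . \]
Since $\Delta$ is adjoint to $z^2$, it follows that
\begin{equation}\label{eq:Jacobi}
z^2e_m=b_me_{m+1},\qquad\Lambda e_m=b_me_{m+1}+b_{m-1}e_{m-1}\qquad(b_{-1}=0).
\end{equation}
As $Y$ runs through orthogonal bases of the harmonic polynomials of each degree, these vectors form an orthonormal basis of $\Fo$.

\begin{lemma}\label{l:Sobolev}
Let $d\ge2$. Let $G\in\Fo$ have homogeneous parts $G_n$ whose norms decay exponentially. Then
\[ \|G_n\|_\Fo^2\le\frac3{\sqrt{n+1}}\|G\|_\Fo\|\Lambda G\|_\Fo . \]
\end{lemma}

\begin{proof}
Fix $Y$, and let $c_m$ and $y_m$ be the coefficients of $e_m$ in $G$ and $\Lambda G$. Then $y_{m+1}=b_mc_m+b_{m+1}c_{m+2}$, whence
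\[ b_m^2|c_m|^2-b_{m+1}^2|c_{m+2}|^2\le|y_{m+1}|\big(b_m|c_m|+b_{m+1}|c_{m+2}|\big). \]
Put $\beta_m=\sqrt{b_{m+1}b_{m+2}}$ and $Q_m=b_m^2|c_m|^2/\beta_m$. The sequence $b_m$ increases and $b_{m+1}/b_m$ decreases, so $\beta_{m+2}/\beta_m\le(b_{m+2}/b_{m+1})^2$. Dividing by $\beta_m$, we get
\[ Q_m\le Q_{m+2}+|y_{m+1}|(|c_m|+|c_{m+2}|). \]
As $Q_m\to0$, summation gives $Q_m\le2\|c\|_{\ell^2}\|y\|_{\ell^2}$. Since $d\ge2$, we have $\beta_m\le3b_m$ and $b_m\ge2\sqrt{2m+k+1}$. For $2m+k=n$ this yields $|c_m|^2\le3(n+1)^{-1/2}\|c\|_{\ell^2}\|y\|_{\ell^2}$. Now sum over $Y$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $\|f\|_\lambda\le1$. Put $\lambda'=\lambda+1/n$, $\kappa'=\kappa(\lambda')$, and $G(z)=\B f(z/\sqrt{\kappa'})$. By \eqref{eq:FockBound} and $\kappa<\kappa'$, the decay assumptions of Proposition \ref{p:PL2} and Lemma \ref{l:Sobolev} are met. Lemma \ref{l:toFock} and Proposition \ref{p:PL2}, applied with $\lambda'$ and $\kappa'$, give
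\[ \|G\|_\Fo\|\Lambda G\|_\Fo\lesssim\int_{\R^d}e^{-2|s|^2/n}ds\lesssim n^{\frac d2}. \]
By Lemma \ref{l:Sobolev}, $\|P_nf\|_{L^2}^2=(\kappa')^n\|G_n\|_\Fo^2\lesssim n^{\frac{d-1}2}(\kappa')^n$. Finally, $(\kappa')^n\asymp\kappa^n$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lower}}

We start from an explicit eigenfunction of the Fourier transform, built from a spherical harmonic and a Bessel function. It is too large near a sphere and, for $d\ge3$, near an axis. A differential operator will remove these peaks in time and in frequency at once.

Let $k$ be a large integer. All constants below are independent of $k$. Put
\[ \ell(x)=x_1+ix_2,\qquad N=d+2,\qquad\kappa_k=\kappa(\lambda-\tfrac1k),\qquad a=\frac{1-\kappa_k^2}{1+\kappa_k^2},\qquad b=\frac{2\kappa_k}{1+\kappa_k^2}. \]
Then $a=1-2\lambda+2/k$, $\kappa_k^k\asymp\kappa^k$, and $b$ stays in a compact subset of $(0,1)$.

\emph{Step 1: the spherical harmonic.} There is a homogeneous harmonic polynomial $Y$ of degree $k$ with
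\begin{equation}\label{eq:Y}
\|\ell^dY\|_{L^\infty(\Sph)}\lesssim1,\qquad\|\ell(\partial)^jY\|_{L^2(\Sph)}\asymp k^j\quad(0\le j\le2N).
\end{equation}
For $d=2$ take $Y=(x_1-ix_2)^k$. For $d\ge3$ let $\gamma=d/2-1$ and $Y=k^{1-\gamma}Z_k^\gamma$, where $Z_k^\eta(x)=|x|^kC_k^\eta(x_d/|x|)$ and $C_k^\eta$ is the Gegenbauer polynomial. For fixed $\eta>0$ one has \cite[(7.33.6) and (4.7.15)]{Sz}
\[ (\sin\theta)^\eta|C_k^\eta(\cos\theta)|\lesssim k^{\eta-1},\qquad\int_{-1}^1C_k^\eta(t)^2(1-t^2)^{\eta-\frac12}dt\asymp k^{2\eta-2}. \]
The first estimate gives the first part of \eqref{eq:Y}. Applying $\ell(\partial)^j$ to $\sum_kt^kZ_k^\gamma=(1-2tx_d+t^2|x|^2)^{-\gamma}$, and using $\ell(\partial)\ell=0$, we find
\[ \ell(\partial)^jZ_k^\gamma=(-2)^j\gamma(\gamma+1)\cdots(\gamma+j-1)\,\ell^jZ_{k-2j}^{\gamma+j}. \]
The second estimate, with $\eta=\gamma+j$, now gives the second part.

A homogeneous harmonic polynomial $W$ of degree $m$ satisfies
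\[ \|W\|_\Fo^2=C_d2^m\Gamma(m+d/2)\|W\|_{L^2(\Sph)}^2 . \]
Therefore
\begin{equation}\label{eq:YFock}
\|Y\|_\Fo^2\asymp2^k\Gamma(k+d/2),\qquad\|\ell(\partial)^{2N}Y\|_\Fo\asymp k^N\|Y\|_\Fo .
\end{equation}

\emph{Step 2: the eigenfunction.} Define $\nu$ by $2\nu+1=k+d/2$, and let $\varpi$ be the probability measure on $[-1,1]$ proportional to $(1-s^2)^{\nu-1/2}ds$. By Poisson's integral for the Bessel function $J_\nu$,
\[ \Psi(z):=k^{\frac d4}Y(z)\frac{J_\nu(z^2/2)}{(z^2)^\nu}=L_kY(z)\int_{-1}^1e^{isz^2/2}d\varpi(s),\qquad L_k=\frac{k^{d/4}}{4^\nu\Gamma(\nu+1)} . \]
Stirling's formula and \eqref{eq:YFock} give $\|L_kY\|_\Fo\asymp k^{(d-1)/4}$. Let $f_0(x)=e^{-a|x|^2/2}\Psi(\sqrt b\,x)$. We claim that
\begin{equation}\label{eq:Bf0}
\B f_0(z)=\big(\pi(1+\kappa_k^2)\big)^{\frac d4}\Psi(\sqrt{\kappa_k}\,z).
\end{equation}
Apply \eqref{eq:Gauss} under the integral, with $\tau=a-ibs$, and substitute $s'=(s-i\kappa_k)/(1-i\kappa_ks)$. A direct computation gives
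\[ \frac{1-\tau}{1+\tau}=i\kappa_ks',\qquad\Big(\frac2{1+\tau}\Big)^{2\nu+1}(1-s^2)^{\nu-\frac12}ds=(1+\kappa_k^2)^{\nu+\frac12}(1-s'^2)^{\nu-\frac12}ds' . \]
The new path is a circular arc from $-1$ to $1$, and moving it back to $[-1,1]$ proves \eqref{eq:Bf0}. Since $\Psi(-iz)=(-i)^k\Psi(z)$, it follows that $\widehat{f_0}=(-i)^kf_0$.

\emph{Step 3: pointwise bounds.} Write $X=x/\sqrt k$ and $\Xi=-i\nabla/\sqrt k$. Call a $k$-dependent smooth function $g$ \emph{tame} if
\[ |\Xi^\beta g(x)|\le C_\beta(1+|X|)^{C_\beta},\qquad\beta\in\N^d,\ x\in\R^d . \]
We claim that $k^{-1/2}\ell(X)^d\Psi$ and $(|X|^2-1)\ell(X)^d\Psi$ are tame.

For complex $|z|\le\sqrt k/2$,
\[ |\Psi(z)|\le\|L_kY\|_\Fo\frac{|z|^k}{\sqrt{k!}}e^{\frac12|z|^2}\lesssim k^{\frac{d-1}4}\big(e^{5/8}/2\big)^k\lesssim1 . \]
Cauchy's estimates thus settle the region $|X|\le1/4$. For $|X|\ge1/4$ we write
\[ \ell(X)^d\Psi(x)=(\ell^dY)\Big(\frac x{|x|}\Big)\cdot|X|^{1+\frac d2}\cdot\sqrt k\,J_\nu\Big(\frac{|x|^2}2\Big). \]
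By Bernstein's inequality, a rotation field $x_i\partial_j-x_j\partial_i$ multiplies the supremum on $\Sph$ of a polynomial of degree $k+d$ by at most $k+d$. By \eqref{eq:Y}, the derivatives of order $j$ of the first factor are therefore $O((k/|x|)^j)=O(k^{j/2})$. The second factor clearly obeys the required bounds.

For the third factor, $2J_\eta'=J_{\eta-1}-J_{\eta+1}$ reduces the claim to
\[ |J_\eta(s)|\le1,\qquad|s-k/2|\,|J_\eta(s)|\lesssim\sqrt k\,(1+s/k),\qquad s\ge0,\quad\eta=k/2+O(1). \]
The first bound is classical. The second follows from it and from the inequality
\[ |s^2-\eta^2+\tfrac14|^{1/4}|J_\eta(s)|\le\sqrt{2/\pi},\qquad s\ge0,\ \eta>\tfrac12, \]
see \cite{Kr}. Indeed, with $\eta'=(\eta^2-\frac14)^{1/2}=k/2+O(1)$ we get $|s-\eta'||J_\eta(s)|\lesssim k^{-1/4}|s-\eta'|^{3/4}$. This proves the claim.

\emph{Step 4: removing the peaks.} Let $\mathcal T$ be the space of the functions $e^{-a|x|^2/2}g$ with $g$ tame. It is stable under polynomials in $X,\Xi$ of fixed degree with bounded coefficients. Its elements are $O(e^{-(\frac12-\lambda)|x|^2})$, since the spare factor $e^{-|X|^2}$ absorbs powers of $1+|X|$. Put $\sigma(X)=b|X|^2-1$ and $u=\ell(X)^df_0$. By Step 3, both $k^{-1}u$ and $\sigma(X)u$ belong to $\mathcal T$. Define
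\[ f=\ell(\Xi)^N\ell(X)^N\sigma(\Xi)\sigma(X)f_0 . \]
We have $[\Xi_i,X_j]=-i\delta_{ij}/k$, so $\ell(X)$ and $\ell(\Xi)$ commute. Up to a unimodular factor, $\widehat f$ is thus $\ell(\Xi)^N\sigma(X)\ell(X)^N\sigma(\Xi)f_0$. As $\sigma(\Xi)$ has order two and $N=d+2$, there are polynomials $Q,Q'$ in $X,\Xi$, of fixed degree and with bounded coefficients, such that
\[ \ell(X)^N\sigma(\Xi)=Q\,\ell(X)^d,\qquad\sigma(X)Q=Q\sigma(X)+k^{-1}Q' . \]
Hence $f=\ell(\Xi)^NQ\sigma(X)u$, and $\widehat f$ is a unimodular multiple of $\ell(\Xi)^N(Q\sigma(X)u+Q'k^{-1}u)$. Both lie in $\mathcal T$, so $\|f\|_\lambda\lesssim1$.

\emph{Step 5: the Hermite projection.} Let $e_m$ be the vectors attached to $Y$. By \eqref{eq:Bf0}, \eqref{eq:Jacobi}, and the expansion
\[ \Psi(z)=L_kY(z)\Big(1-\frac{(z^2)^2}{16(\nu+1)}+\cdots\Big), \]
we have $\B f_0=\sum c_me_m$ with $c_0\asymp k^{(d-1)/4}\kappa^{k/2}$, $c_1=0$, and $|c_2|\le c_0$. Under $\B$, the operators $|X|^2$ and $|\Xi|^2$ become $k^{-1}(z\cdot\nabla+\frac d2\pm\frac12\Lambda)$. So $\sigma(X)$ and $\sigma(\Xi)$ act on the $e_m$ by tridiagonal matrices. For $m\le2$, their entries are $b-1+O(k^{-1})$ on the diagonal and $O(k^{-1/2})$ off it. The part of lowest degree of $\B[\sigma(\Xi)\sigma(X)f_0]$ is therefore $c_0'e_0$, where
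\[ c_0'=c_0\big((1-b)^2+O(k^{-1/2})\big). \]
Next, $\ell(\Xi)\ell(X)$ becomes $\frac i{2k}(\ell(z)^2-\ell(\partial)^2)$. For $n=k-2N$ we conclude from \eqref{eq:YFock} that
\[ \|P_nf\|_{L^2}=|c_0'|\,(2k)^{-N}\|\ell(\partial)^{2N}e_0\|_\Fo\asymp c_0\asymp n^{\frac{d-1}4}\kappa^{\frac n2}. \]
This proves Proposition \ref{p:lower}. \qed

\subsection{Proof of Theorem \ref{t:weighted}}

Fix $K\in(1,2]$. Constants may depend on $K$.

\begin{proof}[Proof of Theorem \ref{t:weighted}$(i)$]
Let $f$ satisfy \eqref{eq:weighted} and put $F(z)=\B f(\sqrt2z)$. As $\omega(t)=o(t^2)$, $f$ lies in $E_\varepsilon$ for all small $\varepsilon>0$. By \eqref{eq:FockBound}, $F$ is of minimal type. If $|s|>K|x|$, then $|s|\le\frac K{K-1}|s-x|$. Hence
\[ \lambda\omega(|s|)\le\lambda\omega(K|x|)+\tfrac12|s-x|^2+C,\qquad s,x\in\R^d . \]
By \eqref{eq:B}, applied to $f$ and $\widehat f$, we get $\log|F(z)|\le\lambda\omega(K|z|)+C$ on $\R^d\cup i\R^d$. Proposition \ref{p:PLweight} now gives
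\[ \log|\B f(z)|\le\lambda\omega^\sharp(Kst)+C,\qquad\max_j|z_j|\le t, \]
with $s=\sqrt d$. If $\omega(\sqrt t)$ is eventually concave, a bounded change of $\omega$ makes it concave on $[0,\infty)$, and we may take $s=\sqrt{d/2}$. Suppose $r\lambda\mathfrak C(s)<1$. By Lemma \ref{l:sharp}, for $K$ close to $1$ the right-hand side is at most $\chi(t)/r+C$. Cauchy's inequalities yield
\[ \frac{|H(f,\alpha)|}{\sqrt{\alpha!}}\lesssim\inf_{t\ge1}t^{-|\alpha|}e^{\chi(t)/r}=e^{-\frac1r\varphi_\chi^*(r|\alpha|)}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weighted}$(ii)$]
For large $t$ let
\[ z_0=\frac t{\sqrt2K}\big(e^{i\pi j/d}\big)_{j=1}^d, \]
so that $z_0^2=0$ and $|z_0|=K^{-1}t\sqrt{d/2}$. Let $F$ be given by Proposition \ref{p:extremal} for $z_0$ and the weight $\eta=\lambda K^{-2}\omega(\cdot/K)$. The constants below do not depend on $t$. By \eqref{eq:mild}, $\log|F(z)|\le K\eta(|z|)+C$ on $\R^d\cup i\R^d$. By Proposition \ref{p:PLweight} and Lemma \ref{l:sharp},
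\begin{equation}\label{eq:crude}
\log|F(z)|\le C\omega^\sharp(|z|)+C,\qquad z\in\C^d .
\end{equation}
We claim that
\begin{equation}\label{eq:near}
\log|F(x+iy)|\le\lambda\omega(|x|)+\tfrac12|y|^2+C .
\end{equation}
If $|x|\le1$ or $|y|\ge(K-1)|x|$, this follows from \eqref{eq:crude} and $\omega^\sharp(s)=o(s^2)$. It is also clear for $y=0$. Otherwise, consider $\log|F(x+wy/|y|)|$ on the half-disc $|w|<(K-1)|x|$, $\im w>0$. It is at most $\frac\lambda K\omega(|x|)+C$ on the diameter and at most $C\omega^\sharp(|x|)+C$ on the arc. The arc has harmonic measure $O(|y|/|x|)$ at $i|y|$. Thus
\[ \log|F(x+iy)|\le\frac\lambda K\omega(|x|)+C\frac{|y|}{|x|}\omega^\sharp(|x|)+C\le\frac\lambda K\omega(|x|)+\frac{|y|^2}2+C\frac{\omega^\sharp(|x|)^2}{|x|^2}+C , \]
and \eqref{eq:mild} gives \eqref{eq:near}. The same argument applies to $F(-iz)$.

Define $f_t\in L^2(\R^d)$ by $\B f_t(\sqrt2z)=F(z)$. By \eqref{eq:inversion} with $x=s$, the $f_t$ form a bounded family in the Banach space defined by \eqref{eq:weighted}. Suppose that \eqref{eq:weighted} implies \eqref{eq:weightedH}. By the uniform boundedness principle, \eqref{eq:weightedH} then holds uniformly for the $f_t$. Therefore
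\[ e^{\eta^\sharp(|z_0|)}=\B f_t(\sqrt2z_0)\lesssim\sum_\alpha K^{-|\alpha|}t^{|\alpha|}e^{-\frac1r\varphi_\chi^*(r|\alpha|)}\lesssim e^{\chi(t)/r}. \]
This says that $r\lambda K^{-2}\omega^\sharp(K^{-2}t\sqrt{d/2})\le\chi(t)+C$. Let $t\to\infty$ and then $K\to1$. By Lemma \ref{l:sharp}, we obtain $r\lambda\mathfrak C(\sqrt{d/2})\le1$.
\end{proof}

\section{Sharp uncertainty principles for coordinate-wise time-frequency decay}\label{sec:coord}

Throughout this section, $d\ge2$ and $0<\lambda<1/2$. Consider the open sets
\[ \mathbf X_\lambda=\bigcup_{j=1}^d\D^{j-1}\times\Omega_\lambda\times\D^{d-j},\qquad\widehat{\mathbf X}_\lambda=\Big\{w\in\Omega_\lambda^d:\sum_{j=1}^dg_\lambda(w_j)<1\Big\}. \]
For $\beta\in\N^d$ and $\epsilon\in\{0,1\}^d$, put $\theta_{2\beta+\epsilon}=\sqrt{(2\beta+\epsilon)!}/(2^{|\beta|}\beta!)$. By Stirling's formula, $\theta_\alpha$ and $1/\theta_\alpha$ grow at most polynomially. To $f\in L^2(\R^d)$ we attach the generating functions
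\[ \Phi_\epsilon f(w)=\sum_{\beta\in\N^d}\theta_{2\beta+\epsilon}H(f,2\beta+\epsilon)w^\beta,\qquad w\in\D^d . \]
Up to an arbitrarily small change of $\lambda$, they identify coordinate-wise decay with analytic continuation.

\begin{proposition}\label{p:extend}
If $f$ satisfies \eqref{eq:coord}, then each $\Phi_\epsilon f$ extends holomorphically to $\widehat{\mathbf X}_\lambda$.
\end{proposition}

\begin{proposition}\label{p:realize}
Let $0<\lambda'<\lambda$. Every holomorphic function on $\widehat{\mathbf X}_{\lambda'}$ agrees on $\D^d$ with $\Phi_0f$ for some $f\in L^2(\R^d)$ satisfying \eqref{eq:coord}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:coord}]
The open polydisc of radius $\rho_d(\lambda)$ about $0$ lies in $\widehat{\mathbf X}_\lambda$. Proposition \ref{p:extend} and Cauchy's inequalities give \eqref{eq:geometric} for $h>\rho_d(\lambda)^{-1/2}$.

Let $h^{-2}>\rho_d(\lambda)$. For $\lambda'<\lambda$ and $K=\kappa(\lambda)^2/\kappa(\lambda')^2$ we have $\Omega_{\lambda'}\subset K\Omega_\lambda$. The maximum principle gives $g_\lambda(w/K)\le g_{\lambda'}(w)$, so $\rho_d(\lambda')\le K\rho_d(\lambda)$. We may thus fix $\lambda'<\lambda$ with $\rho_d(\lambda')<h^{-2}$. Choose $w_0$ with $|w_0|=\rho_d(\lambda')$ and $g_{\lambda'}(w_0)=1/d$. The points $(1-\frac1m)(w_0,\dots,w_0)$ lie in $\widehat{\mathbf X}_{\lambda'}$ and tend to its boundary. This set is pseudoconvex, since $g_{\lambda'}$ is subharmonic. Hence some holomorphic function $\Phi$ on it is unbounded along these points. Let $f$ correspond to $\Phi$ as in Proposition \ref{p:realize}. If $f$ satisfied \eqref{eq:geometric}, the Taylor series of $\Phi$ would converge in the polydisc of radius $h^{-2}$, and $\Phi$ would be bounded along the sequence. So \eqref{eq:geometric} fails.

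Finally, the two boundary circles of $\Omega_\lambda$ meet at $\pm i/\kappa$, so $\Omega_\lambda$ strictly contains the disc $|w|<1/\kappa$. By the maximum principle, $g_\lambda(w)<\log|w|/\log(1/\kappa)$ for $1<|w|<1/\kappa$. This gives $\rho_d(\lambda)>\kappa^{-1/d}$. Clearly $\kappa^2<2\lambda$.
\end{proof}

\subsection{Proofs of Propositions \ref{p:extend} and \ref{p:realize}}

We use the cross theorem of Siciak and Zahariuta, see \cite[Chapter 5]{JP}, in the following form. Let $\Omega\subset\C$ be a domain and $U\subset\Omega$ a non-empty open set. Let $g$ be the upper envelope of the subharmonic functions on $\Omega$ that are at most $1$ on $\Omega$ and at most $0$ on $U$. Then every separately holomorphic function on $\bigcup_jU^{j-1}\times\Omega\times U^{d-j}$ extends holomorphically to $\{w\in\Omega^d:\sum_jg(w_j)<1\}$. For $U=\D$ and $\Omega=\Omega_\lambda$, the envelope is $g_\lambda$.

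Let $\tau(w)=(1-w)/(1+w)$. For $\epsilon\in\{0,1\}$ and $x\in\R$, put
\[ G_\epsilon(w,x)=\pi^{-\frac14}(\sqrt2x)^\epsilon(1+w)^{-\epsilon-\frac12}e^{-\frac12\tau(w)x^2}. \]
For $|w|<1$, \eqref{eq:Gauss} shows that its one-dimensional Bargmann transform is $z^\epsilon e^{wz^2/2}$. Thus
\begin{equation}\label{eq:generating}
G_\epsilon(w,\cdot)=\sum_{m=0}^\infty\theta_{2m+\epsilon}w^mh_{2m+\epsilon},\qquad|w|<1 .
\end{equation}
The set $D=\{w:\re\tau(w)>-(1-2\lambda)\}$ is the open disc with diameter $[-1,\kappa^{-2}]$, so $\Omega_\lambda=D\cup(-D)$.

\begin{proof}[Proof of Proposition \ref{p:extend}]
By \eqref{eq:generating},
\[ \Phi_\epsilon f(w)=\int_{\R^d}f(x)\prod_{j=1}^dG_{\epsilon_j}(w_j,x_j)\,dx . \]
By the $j$-th bound in \eqref{eq:coord}, this integral converges locally uniformly on $\D^{j-1}\times D\times\D^{d-j}$. The same holds for $\widehat f$, and $\Phi_\epsilon\widehat f(w)=(-i)^{|\epsilon|}\Phi_\epsilon f(-w)$. So $\Phi_\epsilon f$ also extends to $\D^{j-1}\times(-D)\times\D^{d-j}$. All these sets are convex and contain $\D^d$, so the extensions agree on overlaps. Thus $\Phi_\epsilon f$ is holomorphic on $\mathbf X_\lambda$, and the cross theorem applies.
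\end{proof}

\begin{proof}[Proof of Proposition \ref{p:realize}]
Let $\Phi$ be holomorphic on $\widehat{\mathbf X}_{\lambda'}$, with Taylor coefficients $a_\beta$ at $0$. Since $\overline\Omega_\lambda\subset\Omega_{\lambda'}$, we can choose $s>1$ with $s\overline\D\subset\Omega_\lambda$ and
\begin{equation}\label{eq:room}
\max_{\overline\Omega_\lambda}g_{\lambda'}+(d-1)\max_{s\overline\D}g_{\lambda'}<1 .
\end{equation}
Define
\[ f(x)=\frac1{(2\pi i)^d}\int_{|w_1|=\dots=|w_d|=s}\Phi(w)\prod_{j=1}^dG_0(1/w_j,x_j)\frac{dw_j}{w_j}. \]
By \eqref{eq:generating}, $f=\sum_\beta a_\beta\theta_{2\beta}h_{2\beta}\in L^2(\R^d)$. Fix $j$. The function $G_0(1/w,x)$ is holomorphic for $|w|>1$, so \eqref{eq:room} allows us to move the $w_j$-contour to $\partial\Omega_\lambda$. There $\re\tau(1/w_j)=-\re\tau(w_j)\ge1-2\lambda$, while $\re\tau(1/w_i)>0$ for $i\ne j$. Hence $|f(x)|\lesssim e^{-(\frac12-\lambda)x_j^2}$. The function $\widehat f$ is given by the same integral with $\Phi(-w)$ in place of $\Phi(w)$, and $\widehat{\mathbf X}_{\lambda'}$ is symmetric about $0$. So $f$ satisfies \eqref{eq:coord}.

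This $f$ has $\Phi_0f(w)=\sum_\beta\theta_{2\beta}^2a_\beta w^\beta$. To finish, it suffices to apply the construction to $\sum_\beta\theta_{2\beta}^{-2}a_\beta w^\beta$, provided that this series also extends to $\widehat{\mathbf X}_{\lambda'}$. By Wallis' formula, $\theta_{2m}^{-2}=(2m+1)\int_0^1(1-t^2)^m\,dt$. The series therefore equals
\[ \prod_{j=1}^d(2w_j\partial_j+1)\int_{[0,1]^d}\Phi\big((1-t_1^2)w_1,\dots,(1-t_d^2)w_d\big)\,dt . \]
The domain $\Omega_{\lambda'}$ is star-shaped about $0$, so the maximum principle gives $g_{\lambda'}(cw)\le g_{\lambda'}(w)$ for $0\le c\le1$. The last expression is thus holomorphic on $\widehat{\mathbf X}_{\lambda'}$, as required.
\end{proof}

\end{document}
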